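\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\tolerance=5000
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{center}
{\large\bf Sharp area law for Wilson loops of arbitrary shape\\
in the de Sitter brane-world}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf ABSTRACT}
\end{center}

We bound the Nambu-Goto action of Wilson loops of arbitrary shape on a
Euclidean de Sitter brane. The bulk may be de Sitter, Minkowski, anti-de
Sitter, or any spherically symmetric background with a regular centre
which obeys the null energy condition. We prove that, among all loops
spanning a given area on the brane (up to that of a hemisphere), the
circle has the least action. We also prove that every loop obeys an area
law whose effective tension is at least that of the great circle, and we
find this tension in closed form. Both bounds are attained. In the
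dS/CFT model of Nojiri and Odintsov, who computed circular loops, the
ratio of the bulk and brane minimal areas lies between $2-\sqrt2$ and $1$
for every contour. The static quark anti-quark potential is linear at
short distances, with a slope which does not depend on the bulk.

\newpage

Holographic duality is best understood for anti-de Sitter (AdS) space
\cite{AdS}, but it is expected to have a de Sitter (dS) counterpart
\cite{dS}. The dual theory is much less explicit in that case, so it is
useful to have bulk statements which do not depend on a special choice of
probe or background. A natural probe is the Wilson loop. At strong
coupling it is governed by the least area of a string world-sheet which
ends on the loop \cite{WL}.

Nojiri and Odintsov \cite{NO} applied this prescription to a brane-world
made of two caps of the Euclidean dS space S$_5$, glued along an S$_4$.
For a circular loop they found the least area $A_2$ in the bulk and the
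least area $A_1$ on the brane. The ratio of the two, an effective string
tension, stays positive from small circles up to the equator, and they
took this as a sign of confinement. They also asked what happens in
backgrounds which interpolate between AdS, dS and Minkowski space. Later
studies of strings ending on dS slices \cite{later} or on flat
Randall-Sundrum branes \cite{RS} treat quark pairs in particular
backgrounds. An area law is a statement about all contours, and we know
of no such result for these models.

The closest geometric results concern hypersurfaces. Burago and Maz'ya,
and Bokowski and Sperner \cite{trace}, found the best constant which
compares the area of a cut through a flat ball with the smaller of the
two parts into which it divides the boundary. The analogous comparison for
a hemisphere appears in the study of holographic entanglement \cite{SW}.
A loop in S$_4$ has codimension three and divides nothing, so these
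results do not apply to it.

In this letter we obtain two sharp inequalities for arbitrary contours,
(\ref{I}) and (\ref{II}) below. The first shows that the circle formula
of \cite{NO} is the optimal lower bound for all loops of the same brane
area. The second is an area law with the best constant, valid for loops
of any area and for interpolating backgrounds. As in \cite{NO}, we work
with the classical Nambu-Goto action in Euclidean signature.

We take the bulk metric to be
\be
\label{metric}
ds^2=dy^2+a(y)^2d\Omega_d^2\ ,\qquad 0\le y\le y_0\ ,\qquad
R\equiv a(y_0)\ .
\ee
A point is written as $(y,n)$, with $n$ a unit vector in
${\mathbb R}^{d+1}$. The physical case is $d=4$, but any $d\ge2$ is allowed.
The function $a$ is continuous, piecewise smooth and positive for $y>0$,
with $a(0)=0$ and $a'(0)=1$. The brane is the sphere of radius $R$ at
$y=y_0$. The brane-world contains two copies of (\ref{metric}).
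Reflecting one onto the other does not change the area of a world-sheet,
so one copy is enough. The model of \cite{NO} is
\be
\label{model}
d=4\ ,\qquad a=l\sin\frac yl\ ,\qquad y_0=\frac{\pi l}4\ ,\qquad
R=\frac l{\sqrt2}\ .
\ee

When S$_d$ is continued to dS$_d$, a null vector $k$ with $k^y=1$ has
$R_{\mu\nu}k^\mu k^\nu=(d-1)(a'^2-1-aa'')/a^2$. The null energy condition
in the bulk is therefore
\be
\label{NEC}
aa''\le a'^2-1\ .
\ee
At a thin domain wall this means that $a'$ can only jump downwards.
Spaces of constant curvature saturate (\ref{NEC}). We shall need
(\ref{NEC}) only for the second inequality.

A loop $C$ is a finite collection of smooth oriented closed curves on the
brane. Self-intersections and multiple windings are allowed. A world-sheet
is a Lipschitz map $X$ from a compact oriented surface, not necessarily
connected, with boundary values $C$. We require its total genus to be at
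most $g$, where $g$ is fixed throughout. The planar limit is $g=0$, and
$g=\infty$ imposes no restriction. In local coordinates $u,v$ the area of
$X=(y,n)$ is
\be
\label{area}
|X|=\int du\,dv\,\sqrt{a^2\,|y_un_v-y_vn_u|^2+a^4\,|n_u\wedge n_v|^2}\ .
\ee
Let $A_2(C)$ be the infimum of $|X|$ over world-sheets in the bulk, and
$A_1(C)$ the infimum over those which lie in the brane. If $T_s$ is the
tension of the fundamental string, the action and the effective tension
(for $A_1>0$) are
\be
\label{sigma}
S_{\rm NG}=T_sA_2(C)\ ,\qquad \sigma(C)=\frac{A_2(C)}{A_1(C)}\ .
\ee
The brane is part of the bulk, so $\sigma\le1$. The problem is to bound
$\sigma$ from below.

We begin with circles. Put
$n=(\sin\chi\cos\phi,\sin\chi\sin\phi,\cos\chi,0,\dots,0)$, and let
$C_\theta$ be the circle $\chi=\theta$ on the brane, with
$0<\theta\le\pi/2$. The folding map
\be
\label{fold}
n\ \mapsto\ \Bigl(n_1,\,n_2,\,\sqrt{1-n_1^2-n_2^2}\Bigr)
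\ee
sends S$_d$ to a hemisphere of S$_2$, fixes $C_\theta$, and does not
increase distances. After folding, any world-sheet on the brane covers the
cap $\chi<\theta$ with degree one. If the circle is traversed $m$ times,
the degree is $m$. The cap and its branched covers attain the resulting
bound, so
\be
\label{A1circle}
A_1(mC_\theta)=2\pi mR^2(1-\cos\theta)\ .
\ee
In the bulk, one obtains a disc spanning $C_\theta$ by rotating a
rectifiable curve in the $(y,\chi)$ plane which joins $(y_0,\theta)$ to
the axis ($\chi=0$ or $y=0$). Define
\be
\label{F}
F(\theta)=\inf\ 2\pi\int a\sin\chi\,\sqrt{dy^2+a^2d\chi^2}\ ,
\ee
where the infimum is over such curves with $0\le\chi\le\pi/2$. Then
$A_2(C_\theta)\le F(\theta)$.

Now let $C$ be arbitrary. We assign to it the angle
$\theta_C\in[0,\pi/2]$ given by
\be
\label{thetaC}
2\pi R^2(1-\cos\theta_C)=\min\{A_1(C),\,2\pi R^2\}\ .
\ee
We shall replace any world-sheet $X$ for $C$ by a disc of revolution for
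$C_{\theta_C}$ which has no more area. This is a form of Schwarz
symmetrization. The region enclosed by a slice, which has no meaning in
our codimension, is replaced by the area which remains to be spanned.

We may assume that $X$ is smooth, that it misses the point $y=0$, and that
$y$ is a Morse function on it, equal to $y_0$ only on the boundary and
without critical points there. Indeed, smoothing followed by a small
generic perturbation achieves this, and changes $|X|$ arbitrarily little.
Apart from finitely many values of $y$, a level set is then a finite union
of closed curves. Let $s$ be a parameter along them, and put
\be
\ell(y)=\oint|n_s|\,ds\ ,\qquad b(y)=\oint|n_y\wedge n_s|\,ds\ ,\qquad
\beta(t)=\int_t^{y_0}b(y)\,dy\ .
\ee
Thus $\ell(t)$ is the length of the slice $y=t$, and $\beta(t)$ is the
area of the part $y\ge t$, both after radial projection to the unit
sphere. Eq.~(\ref{area}) with $(u,v)=(y,s)$ and the triangle inequality give
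\be
\label{slice}
|X|\ge\int_0^{y_0}dy\,\sqrt{a^2\ell^2+a^4b^2}\ .
\ee

To bound $\ell$ we use Reshetnyak's majorization theorem \cite{Resh},
applied to the unit S$_d$. It states that a closed curve of length
$\ell<2\pi$ is the image of the boundary of a convex domain in S$_2$ of
perimeter $\ell$, under a map of the domain which does not increase
distances. By the isoperimetric inequality on S$_2$, the curve therefore
spans a disc in S$_d$ of area at most
\be
J(\ell)=2\pi-\sqrt{4\pi^2-\ell^2}\ .
\ee
Suppose that $t$ is a regular value with $\ell(t)<2\pi$. Project the part
$y\ge t$ to the unit sphere, and close each component of the slice with
such a disc. The result spans $C$, and its genus is at most $g$. The
function $J$ is convex and $J(0)=0$, so the discs have total area at most
$J(\ell(t))$. Hence
\be
\label{cap}
2\pi(1-\cos\theta_C)\le\frac{A_1(C)}{R^2}\le\beta(t)+J(\ell(t))\ .
\ee

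Define a nondecreasing function $\chi(y)\in[0,\theta_C]$ by
\be
2\pi\bigl(1-\cos\chi(y)\bigr)=
\max\bigl\{2\pi(1-\cos\theta_C)-\beta(y),\ 0\bigr\}\ .
\ee
It is absolutely continuous and $\chi(y_0)=\theta_C$. From (\ref{cap}) we
get $2\pi(1-\cos\chi)\le J(\ell)$, that is,
\be
\label{ell}
\ell(y)\ge2\pi\sin\chi(y)\ .
\ee
This is also true, trivially, when $\ell\ge2\pi$. Below the lowest point
of $X$ one has $\ell=0$, so the graph of $\chi$ does reach the axis. Where
$\chi>0$, the definition gives $b=2\pi\sin\chi\,\chi'$ almost everywhere.
Inserting this and (\ref{ell}) in (\ref{slice}), we find
\be
|X|\ge2\pi\int_{\chi>0}dy\,a\sin\chi\sqrt{1+a^2\chi'^2}\ \ge F(\theta_C)\ .
\ee
For $C=C_\theta$ this shows that $A_2(C_\theta)=F(\theta)$. We have thus
proved the first inequality: {\em for every warp factor and every loop,}
\be
\label{I}
A_2(C)\ \ge\ A_2(C_{\theta_C})=F(\theta_C)\ .
\ee
In particular, among loops with a given $A_1\le2\pi R^2$ the circle has
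the least action. We write $\sigma_c(\theta)=\sigma(C_\theta)$ for its
effective tension.

The bound is explicit when the bulk has constant curvature $K$, so that
$a'^2=1-Ka^2$, and when $h\equiv a'(y_0)\ge0$. For $d=4$ the junction
condition gives $h=4\pi G\lambda R/3$, with $\lambda$ the brane tension.
The cases $h<1$, $h=1$ and $h>1$ are dS, Minkowski and AdS. The circle
$C_\theta$ has circumference $2\pi r$ with $r=R\sin\theta$. It bounds a
totally geodesic disc in the bulk, of area
$2\pi r^2/(1+\sqrt{1-Kr^2})$. This disc has least area by the degree
argument used for (\ref{A1circle}). For $K\le0$ one uses the nearest-point
projection onto its plane, and for $K>0$ the folding map of S$_{d+1}$.
Since $KR^2=1-h^2$, we obtain
\be
\label{sigmac}
\sigma_c(\theta)=\frac{1+\cos\theta}
{1+\sqrt{\cos^2\theta+h^2\sin^2\theta}}\ .
\ee

Small loops can be controlled in any bulk by comparison with
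(\ref{sigmac}). Consider the hyperbolic ball
$\tilde a=\mu^{-1}\sinh\mu\tilde y$, $0\le\tilde y\le\tilde y_0$, with
$\tilde a(\tilde y_0)=R$. Choose $\mu$ so large that $\tilde y_0<y_0/2$
and that $a'/a\le\mu$ on $[y_0/2,y_0]$. Since
$\tilde a'/\tilde a\ge\mu$, we have
$\tilde a(\tilde y_0-z)\le Re^{-\mu z}\le a(y_0-z)$ for
$0\le z\le\tilde y_0$. The radial map
$y_0-z\mapsto\max\{\tilde y_0-z,0\}$ therefore fixes the brane and does not
increase distances. So $\sigma_c$ is bounded below by (\ref{sigmac}) with
$h^2=1+\mu^2R^2$, and
\be
\label{small}
\sigma_c(\theta)=1-O(\theta^2)\ .
\ee
By (\ref{I}), $\sigma(C)\to1$ as $A_1(C)\to0$, uniformly in the shape and
the length of $C$.

For $A_1>2\pi R^2$ the right-hand side of (\ref{I}) no longer grows, and
an area law requires a different argument. We shall map the whole
world-sheet onto the brane, keeping its boundary fixed. No continuous map
of the entire bulk can do this, since a ball does not retract onto its
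boundary. We first map the bulk to a hemisphere, and then project from a
random point which the world-sheet misses.\footnote{Radial maps which
preserve the area of central discs were used by Akopyan and Karasev,
following Gromov, to compute waists of balls \cite{AK}. Projection from
an averaged centre goes back to Federer and Fleming \cite{FF}. What we
need in addition is that the energy condition controls the first map, and
that a suitable average makes the second one lose no constant.}

From now on we assume (\ref{NEC}), and we allow either sign of
$a'(y_0)$. Put
\be
\label{rho}
w(y)=\int_0^ya(y')\,dy'\ ,\qquad \rho^2=\min\{w(y_0),\,R^2\}\ ,
\ee
and let $y_1\le y_0$ be the first point at which $a=\rho$. By (\ref{NEC}),
$(a'/a)'\le-1/a^2$, so $\ln a$ is concave. It follows that $a'>0$ on
$(0,y_1)$ and that $a\ge\rho$ on $[y_1,y_0]$. On $(0,y_1)$ one has
\be
\left(\frac{1-a'^2}{a^2}\right)'=\frac{2a'}{a^3}\,(a'^2-1-aa'')\ge0\ ,
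\ee
and at a thin wall the quantity in brackets on the left jumps upwards.
Its limit at $y_1$ is at most $1/\rho^2$. Therefore, for $y<y_1$,
\be
\label{aprime}
a'\ge\sqrt{1-\frac{a^2}{\rho^2}}\ ,\qquad
w(y)\le\int_0^{a(y)}\frac{r\,dr}{\sqrt{1-r^2/\rho^2}}
=\rho^2\left(1-\sqrt{1-\frac{a^2}{\rho^2}}\right).
\ee

Define $\psi(y)\in[0,\pi/2]$ by
\be
\rho^2(1-\cos\psi)=\min\{w(y),\,\rho^2\}\ .
\ee
Then $\psi(y_0)=\pi/2$, and
\be
\label{psi}
\rho^2\sin\psi\,\psi'\le a\ ,\qquad \rho\sin\psi\le a\ .
\ee
The first inequality follows by differentiation. The second follows from
(\ref{aprime}) for $y<y_1$, and from $a\ge\rho$ for $y\ge y_1$.

The map $\Lambda(y,n)=(\cos\psi,\,n\sin\psi)$ is Lipschitz. It sends the
bulk to the hemisphere $x_0\ge0$ of the unit sphere in
${\mathbb R}^{d+2}$, and it sends the brane to the equator without changing
$n$. The area of $\Lambda X$ is given by (\ref{area}), with $a^2$ replaced
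by $\sin^2\psi\,\psi'^2$ and $a^4$ by $\sin^4\psi$. By (\ref{psi}), each
of the two terms under the root is multiplied by at most $\rho^{-4}$.
Hence
\be
\label{Lambda}
|\Lambda X|\le\rho^{-2}\,|X|\ .
\ee

Next, for a vector $p\in{\mathbb R}^{d+2}$ with $p_0>0$, consider the
projection
\be
\pi_p(x)=\frac{p_0\,x-x_0\,p}{|p_0\,x-x_0\,p|}\ .
\ee
It is smooth on the hemisphere away from the point $p/|p|$, takes values
in the equator, and fixes every point of the equator. We choose $p$ at
random, with density proportional to $p_0^{\,d-1}e^{-|p|^2/2}$ on $p_0>0$.
Let $Y$ be any world-sheet in the hemisphere. Since $d+1>2$, it misses
$p/|p|$ with probability one, and then $\pi_pY$ is a world-sheet of the
same topology. We claim that the projection preserves area on average:
\be
\label{average}
\bigl\langle\,|\pi_pY|\,\bigr\rangle_p=|Y|\ .
\ee

The proof uses the spherical Crofton formula \cite{Crofton}. For a
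Lipschitz surface $Y$ in the unit sphere of ${\mathbb R}^N$ it reads
\be
\label{Crofton}
|Y|=2\pi\,\bigl\langle\,\#\,Y^{-1}(Z)\,\bigr\rangle_Z\ ,
\ee
where $Z$ is a linear subspace of codimension two, averaged with the
rotation invariant probability measure. For $N=d+2$, such a $Z$ is the
span of the columns of a $(d+2)\times d$ matrix of independent standard
Gaussian variables. Let $\xi\in{\mathbb R}^d$ be the row of this matrix
which corresponds to $x_0$. Multiply the matrix on the right by an
orthogonal matrix, depending only on $\xi$, which turns this row into
$(|\xi|,0,\dots,0)$. The span is unchanged. The other entries remain
independent standard Gaussians, independent of $\xi$.

The length $|\xi|$ has density proportional to
$|\xi|^{d-1}e^{-|\xi|^2/2}$, so the first column is now distributed
exactly as $p$. The other $d-1$ columns lie in the hyperplane $x_0=0$.
They span a uniformly distributed subspace $W$ of codimension two in that
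hyperplane, independent of $p$. Thus $Z=W+{\mathbb R}p$. Moreover,
$\pi_p(x)\in W$ if and only if $x\in W+{\mathbb R}p$. Applying
(\ref{Crofton}) first in the equator and then in the full sphere, we get
\be
\bigl\langle\,|\pi_pY|\,\bigr\rangle_p
=2\pi\,\bigl\langle\,\#\,Y^{-1}(W+{\mathbb R}p)\,\bigr\rangle_{p,W}
=|Y|\ ,
\ee
which proves (\ref{average}).

Take $Y=\Lambda X$. By (\ref{Lambda}) and (\ref{average}), there is a $p$
for which $\pi_p\Lambda X$ is a world-sheet in the unit S$_d$ with area at
most $|X|/\rho^2$. After rescaling by $R$ it lies in the brane and spans
$C$, so $A_1(C)\le R^2|X|/\rho^2$. This proves the second inequality:
{\em if the bulk obeys the null energy condition, then for every loop}
\be
\label{II}
\sigma_*\,A_1(C)\ \le\ A_2(C)\ \le\ A_1(C)\ ,\qquad
\sigma_*=\min\left\{1,\ \frac1{R^2}\int_0^{y_0}a\,dy\right\}.
\ee

Neither constant can be improved. For the upper one this follows from
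(\ref{small}). For the lower one, take a great circle traversed $m$ times.
By (\ref{A1circle}) it has $A_1=2\pi mR^2$, and the cone $\chi=\pi/2$ spans
it with area $2\pi m\,w(y_0)$. Hence $A_2\le2\pi m\rho^2=\sigma_*A_1$, and
equality holds in (\ref{II}) for loops of arbitrarily large area. In
particular $\sigma_*=\sigma_c(\pi/2)$, and the two results combine into
\be
\label{both}
\sigma_*\le\sigma_c(\theta_C)\le\sigma(C)\le1\ .
\ee

Some condition on the bulk is needed for (\ref{II}). A great circle is
also spanned by a cone which descends to a level $y=t$ and is closed there
by a hemisphere. Its area is $2\pi[w(y_0)-w(t)+a(t)^2]$, which is less than
$2\pi\rho^2$ if the bulk has a narrow neck just below the brane.

Let us apply these results to the model (\ref{model}), where
$h=1/\sqrt2$. For a loop of any shape, with $A_1=A_1(C)$, we obtain
\be
\label{NOresult}
A_1\ \ge\ A_2(C)\ \ge\
\begin{cases}
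2\pi l^2\left[1-\sqrt{\dfrac12+\dfrac12
\left(1-\dfrac{A_1}{\pi l^2}\right)^2}\,\right], & A_1\le\pi l^2\ ,\\[4mm]
(2-\sqrt2)\,A_1\ , & A_1\ge\pi l^2\ .
\end{cases}
\ee
The first line is the area computed in \cite{NO} for the circle, which is
now seen to be the minimum over all contours. The second line has no
counterpart there.\footnote{Our $A_1$ and $A_2$ for the circle agree with
those of \cite{NO}, but the expression printed there for their ratio is
one half of it. The equatorial value $1-1/\sqrt2$ quoted there thus
corresponds to $2-\sqrt2$.}

A first order transition at the equator was suggested in \cite{NO}. The
action $2\pi l^2T_s[1-\sqrt{(1+\cos^2\theta)/2}\,]$ of the circle is,
however, analytic as $\theta$ passes through $\pi/2$. The kink in $\sigma$
comes from $A_1$ alone. The other brane position listed there,
$y_0=3\pi l/4$, has $h<0$ and requires negative tension. In that case
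$w(y_0)>R^2$, and (\ref{II}) determines every Wilson loop exactly:
$A_2(C)=A_1(C)$. The action of the circle then does have a kink at the
equator.

For constant curvature and $h\ge0$, the optimal tension is
\be
\label{star}
\sigma_*=\frac1{1+h}\ .
\ee
It is larger than $1/2$ in dS, equal to $1/2$ in Minkowski space, and
smaller than $1/2$ in AdS. Eq.~(\ref{II}) also covers the interpolating
backgrounds asked about in \cite{NO}. Let the bulk consist of layers
$r_{j-1}\le a\le r_j$ of constant curvatures $K_1<K_2<\dots<K_q$, with
$r_0=0$, $r_q=R$ and $a'\ge0$. An example is an AdS core, followed by a flat
layer and a dS layer. The walls satisfy (\ref{NEC}), and
\be
\sigma_*=\frac1{R^2}\sum_{j=1}^q
\frac{r_j^2-r_{j-1}^2}{\sqrt{1-K_jr_{j-1}^2}+\sqrt{1-K_jr_j^2}}\ .
\ee
If the two sides of the brane carry different bulks, both obeying
(\ref{NEC}), the two maps $\Lambda$ agree on the brane and can be used
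together. Then (\ref{II}) holds, and is sharp, with the smaller of the two
values of $\sigma_*$.

Since the contour is arbitrary, we can also treat a static quark
anti-quark pair. In \cite{NO} the potential was estimated from a single
circle. Write the metric of a great S$_2$ in the brane as
$R^2(d\eta^2+\cos^2\eta\,d\phi^2)$, where $R\phi$ is Euclidean static time.
The two world lines are the oppositely oriented circles $\eta=\pm L/2R$,
at proper distance $L<\pi R$. The potential, which is a free energy at the
dS temperature, is $E(L)=S_{\rm NG}/2\pi R$.

To compute $A_1$, reflect a world-sheet in S$_d$ into a hemisphere whose
equator contains this S$_2$, and use (\ref{average}) to move it into the
equator without increasing its area. Repeating this, we may assume that it
lies in S$_2$. It then covers both polar caps with some degree $j$, and
the band between them with degree $j+1$. The least area is that of the
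band ($j=0$) or of the two caps ($j=-1$). Thus
$A_1=4\pi R^2\min\{\sin(L/2R),1-\sin(L/2R)\}\le2\pi R^2$, and (\ref{I})
gives
\be
\sigma_c(\theta_L)\,E_1(L)\le E(L)\le E_1(L)\ ,
\ee
where
\be
E_1(L)=2T_sR\,\min\Bigl\{\sin\frac L{2R},\,1-\sin\frac L{2R}\Bigr\}\ ,
\qquad \cos\theta_L=\Bigl|1-2\sin\frac L{2R}\Bigr|\ .
\ee
For small $L$ one has $\theta_L^2=O(L/R)$, so by (\ref{small})
\be
E(L)=T_sL\,\bigl[1+O(L/R)\bigr]\ .
\ee
The potential is therefore linear at short distances in every bulk, and it
never exceeds $T_sR$. Neither the linear term nor the area law is special
to a dS bulk. Both hold in AdS when the brane is at a finite position. In
that case $h=\sqrt{1+R^2/l^2}$, and (\ref{star}) shows that $\sigma_*$
vanishes as the brane moves to the conformal boundary.

The derivation of (\ref{II}) extends to $k$-dimensional world-volumes,
$2\le k\le d$. Put $I(\psi)=\int_0^\psi\sin^{k-1}t\,dt$ and
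$w_k(y)=\int_0^ya^{k-1}dy'$, and define $\rho$ and $\psi$ by
\be
\begin{aligned}
\rho^kI(\pi/2)&=\min\{w_k(y_0),\,R^kI(\pi/2)\}\ ,\\
\rho^kI(\psi)&=\min\{w_k(y),\,\rho^kI(\pi/2)\}\ .
\end{aligned}
\ee
The first inequality in (\ref{aprime}) again gives $\rho\sin\psi\le a$.
The two terms of the squared volume element now carry the factors
$a^{2k-2}$ and $a^{2k}$, so $|\Lambda X|\le\rho^{-k}|X|$. The identity
(\ref{average}) follows from the Crofton formula in codimension $k$, with
$d+2-k$ Gaussian columns and $p_0^{\,d+1-k}$ in place of $p_0^{\,d-1}$. The
result is $A_2\ge(\rho/R)^kA_1$, with equality for a great S$_{k-1}$. For a
flat ball and $k=d$ this is the constant of \cite{trace}, which is thereby
extended to higher codimension and to all bulks obeying (\ref{NEC}).

For $A_1>2\pi R^2$ we have shown that the lower bound is attained at
integer multiples of $2\pi R^2$, and we have not determined the best bound
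between these values. It would be interesting to find it, and to learn
whether the extremal property of the circle survives string fluctuations.
That property could then be used to test candidates for the theory dual to
the de Sitter brane-world.

\end{document}
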